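\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\calclayout

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ncp}{\ensuremath{\mathrm{NC}^0[\oplus]}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\suc}{succ}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Short proofs of the hardness of noisy decoding]{Short proofs of the hardness of noisy decoding for shallow circuits with parities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit a theorem of Bri\"et, Buhrman, Castro-Silva and Neumann: whatever the code, an \ncp{} circuit, or any polynomial map of bounded degree, recovers a random message from its noisy codeword with vanishing probability.
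The original proof uses higher-order Fourier analysis.
Lu, He and Tang recently found an elementary one, which gives exponential decay.

We deduce the theorem, over every finite field, from one short lemma about decoding unit vectors.
Like the proof of Lu, He and Tang it is a dimension count, but it dispenses with their triangular basis, their random orderings of the field and their implicit parameter.
Exponential decay follows from the same lemma.

We also give a second short proof that uses no linear algebra.
It turns a decoder of degree~$d$ into one of degree~$d-1$ for the same code, at a polynomial cost in the success probability.
\end{abstract}

\maketitle

\section{Introduction}

An error correcting code is a map $E:\F_q^k\to\F_q^n$ that adds redundancy to a message so that it survives transmission over a noisy channel.
Shannon~\cite{Shannon} showed that good codes exist when the receiver may compute whatever it likes.
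Bri\"et, Buhrman, Castro-Silva and Neumann~\cite{BBCN} showed that no code is good enough when the receiver is a shallow classical circuit with parity gates.
Together with a shallow quantum circuit for decoding the Hadamard code, this gave them a quantum advantage for a natural problem.
The purpose of this paper is to give a simple proof of their hardness theorem; we do not revisit the quantum circuit.

\subsection{Error model}

The \emph{symmetric channel} with bias $\rho\in[0,1)$ adds to the codeword a random vector $Z\sim\mathcal N_\rho(0)$.
Its coordinates are independent, and each is set to zero with probability~$\rho$ and drawn uniformly from~$\F_q$ otherwise.
Write $\supp(z)$ for the set of nonzero coordinates of $z\in\F_q^n$ and $|z|$ for its size.
Then
\begin{equation}\label{eq:noise}
\Pr[Z=z]=\Pr[Z=0]\cdot\theta^{|z|},
\qquad\text{where}\qquad
\theta=\frac{1-\rho}{1+(q-1)\rho}.
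\end{equation}
The symbols $Z$ and~$\theta$ keep this meaning throughout.
Note that $0<\theta<1$ when $\rho>0$.

\subsection{Circuits}

An \ncp{} circuit has constant depth and is built from arbitrary gates of fan-in at most two and parity gates of any fan-in.
A map $\phi:\F_q^n\to\F_q^k$ has \emph{degree at most~$d$} if each of its coordinates $\phi_1,\dots,\phi_k$ is a polynomial of total degree at most~$d$.
Over~$\F_2$, a parity gate does not raise the degree and a gate of fan-in two at most doubles it.
A circuit of depth~$D$ therefore computes a map of degree at most~$2^D$.

\section{Our results}

For a code $E:\F_q^k\to\F_q^n$ and a decoder $\phi:\F_q^n\to\F_q^k$, put
\[
\suc(E,\phi)=\Pr\big[\phi\big(E(x)+Z\big)=x\big],
\]
where $x$ is uniform over~$\F_q^k$ and independent of~$Z$.
Nothing is assumed about the map~$E$ or the length~$n$.

\subsection{Hardness of decoding}

Our goal is the following result, which is \cite[Theorem~2.1]{BBCN}.

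\begin{theorem}[Shallow circuits cannot decode]\label{thm:circuits}
Fix $\rho\in[0,1)$, $D\in\N$ and $\eps>0$.
If $k$ is large enough in terms of these three parameters, then $\suc(E,\phi)<\eps$ for every~$n$, every $E:\F_2^k\to\F_2^n$ and every $\phi:\F_2^n\to\F_2^k$ computed by an \ncp{} circuit of depth at most~$D$.
\end{theorem}

In~\cite{BBCN} it is derived from the corresponding statement for maps of bounded degree over a prime field, their Theorem~3.1.
We prove that statement over all finite fields, with an explicit bound.

\begin{theorem}[Polynomial maps cannot decode]\label{thm:poly}
Let $\rho\in(0,1)$, let $E:\F_q^k\to\F_q^n$ be any map and let $\phi:\F_q^n\to\F_q^k$ have degree at most~$d$.
Then
\[
\suc(E,\phi)\leq\frac{1}{(1-\theta)\,\theta^d\,k}.
\]
\end{theorem}

Taking $q=2$ and $d=2^D$ gives Theorem~\ref{thm:circuits} for $\rho>0$.
For $\rho=0$ the received word is independent of the message, so the success probability is exactly~$2^{-k}$.

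The lemma behind Theorem~\ref{thm:poly} also gives the exponential decay that was conjectured in~\cite{BBCN} and first proved by Lu, He and Tang~\cite{LHT}.

\begin{corollary}[Exponential decay]\label{cor:exp}
Under the hypotheses of Theorem~\ref{thm:poly}, we have $\suc(E,\phi)\leq(1+\theta^d)^{-k}$.
\end{corollary}

\subsection{Degree reduction}

A second, independent route to the hardness theorem goes through the following statement.

\begin{theorem}[Degree reduction]\label{thm:reduction}
Let $\rho\in[0,1)$ and $d\geq1$, and put
\[
M=\Big\lceil \frac{dq}{1-\rho}\Big\rceil,
\qquad
N=\sum_{i=0}^d\binom Mi.
\]
For every $E:\F_q^k\to\F_q^n$ and every $\phi:\F_q^n\to\F_q^k$ of degree at most~$d$, there is a map~$\psi$ of degree at most $d-1$ such that $\suc(E,\psi)\geq\suc(E,\phi)^{N+1}$.
\end{theorem}

A constant map succeeds with probability~$q^{-k}$, and $N$ increases with~$d$.
Applying the theorem $d$ times therefore gives
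\[
\suc(E,\phi)\leq q^{-k/(N+1)^d}.
\]
This proves Theorems~2.1 and~3.1 of~\cite{BBCN} once more, again with exponential decay.

\subsection{Related results and discussion}

The proof in~\cite{BBCN} is an induction on the degree, with two cases according to the analytic rank of the decoder.
It rests on two substantial results.
High rank is handled by the random restriction theorem of Bri\"et and Castro-Silva~\cite{BC}, and low rank by the theorem of Kaufman and Lovett on biased polynomials~\cite{KL}.
We use neither.

\medskip
The closest work, and the simplest earlier proof we know of, is that of Lu, He and Tang~\cite[Lemma~2 and Theorem~3]{LHT}.
They choose an ordering of~$\F_q$ for each output coordinate, and another for each pair of a message and an input coordinate.
From these they build a polynomial for each of the $q^n$ received words, and they sort the words by a two-part key to show that the evaluation matrix is triangular.
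They then compare the generating function of the degrees with that of the monomials, average over random orderings, and evaluate at the root $s\in(0,1)$ of $1+s+\dots+s^{q-1}=1/\Pr[Z_1=0]$.

Our proof of Theorem~\ref{thm:poly} is a simplification of theirs.
The idea of multiplying decoder outputs by functions centered at the codeword, and counting dimensions with geometric weights, is due to them; for $q=2$ our functions form a subfamily of theirs.
Two observations remove the rest of their argument.
\begin{itemize}
\item It is enough to treat $k$ messages that form a translate of the standard basis, and one error weight at a time.
The evaluation matrix is then the identity, so there is nothing to sort and no triangularity to prove.
\item It is better to measure a monomial by the number of variables it involves than by its degree.
This measure already matches~\eqref{eq:noise}, so the orderings of the field, the average over them and the root~$s$ all disappear.
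\end{itemize}
For $q=2$, Corollary~\ref{cor:exp} is exactly their bound for decoders of degree~$d$.
For $q>2$ their bound is stronger, and it yields an exponent that does not depend on~$q$.
They also obtain refinements for outputs of unequal degrees, which we do not pursue.
Both arguments belong to the linear algebra method, as used by Smolensky~\cite{Smolensky} and by Alon, Babai and Suzuki~\cite{ABS}.

\medskip
The proof of Theorem~\ref{thm:reduction} is unrelated to~\cite{LHT}.
It is somewhat longer than our first proof and its exponent depends less favorably on~$d$, but it assumes less: all it uses about polynomials is that taking a derivative lowers the degree.
Predicting a biased polynomial from its random derivatives is an idea of Bogdanov and Viola~\cite{BV}.
Random partitions of the coordinates are used in~\cite{BC} to compare a map with its restrictions.
The induction in Lemma~\ref{lem:product} is of the kind used by Maurey~\cite{Maurey} and Talagrand~\cite{Talagrand} to prove concentration inequalities.
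No result from these papers is needed below.

\section{Techniques}

\subsection{A decoder is a selector}

Take $q=2$ and suppose that $\phi$ often decodes each of the unit vectors $e_1,\dots,e_k$ from exactly $r$ random errors.
A homogeneous multilinear polynomial of degree~$r$ can take any prescribed values on the vectors of weight~$r$.
Given $k$ such polynomials $g_1,\dots,g_k$, form
\[
P(u)=\sum_{i=1}^k\phi_i(u)\,g_i\big(u-E(e_i)\big).
\]
Whenever $\phi$ decodes $E(e_i)+z$ correctly, the value of $P$ at this word is~$g_i(z)$.
So a single polynomial of degree $r+d$ stores a constant fraction of $k\binom nr$ arbitrary bits.
If $r/n$ is a constant in $(0,1/2)$, such a polynomial has only $O\big(\binom nr\big)$ coefficients, and so $k$ must be bounded.
Section~\ref{sec:hardness} makes this precise.

\subsection{A popular value saves a degree}

The derivative $\Delta_h\phi(u)=\phi(u+h)-\phi(u)$ of a map of degree at most~$d$ has degree at most $d-1$.
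Suppose that $\phi$ takes the value~$w$ on an $\alpha$-fraction of its domain.
Then for \emph{every}~$u$, a uniformly random~$h$ satisfies $\phi(u)=w-\Delta_h\phi(u)$ with probability~$\alpha$.
A successful decoder has a value that is popular under the noise distribution, which is far from uniform.
In Section~\ref{sec:reduction} we show that this value is also popular on some translate of a typical sparse coordinate subspace, and that $\phi$ is a combination of boundedly many restrictions to such subspaces.

\section{Hardness of decoding}\label{sec:hardness}

In this section we prove Theorem~\ref{thm:poly}, and with it Theorem~\ref{thm:circuits}, and then deduce Corollary~\ref{cor:exp}.
We assume that $\rho\in(0,1)$.

\subsection{Decoding unit vectors}

Let $V_\ell$ be the linear span of the functions $\F_q^n\to\F_q$ that depend on at most $\ell$ coordinates.
Each such function is a polynomial in those coordinates with exponents below~$q$.
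Hence $V_\ell$ is spanned by the monomials whose exponent vector lies in $\{0,\dots,q-1\}^n$ and has at most $\ell$ nonzero entries, and so
\begin{equation}\label{eq:dim}
\dim V_\ell\leq\big|\{v\in\F_q^n:\ |v|\leq\ell\}\big|.
\end{equation}

\begin{lemma}[Unit vector lemma]\label{lem:unit}
Let $f:\F_q^n\to\F_q^m$ have degree at most~$d$, and let $e_1,\dots,e_m$ be the standard basis of~$\F_q^m$.
Then, for any $y_1,\dots,y_m\in\F_q^n$,
\[
\sum_{i=1}^m\Pr\big[f(y_i+Z)=e_i\big]\leq\frac1{(1-\theta)\,\theta^d}.
\]
\end{lemma}

\begin{proof}
For $r\geq0$, let $G_r$ be the set of pairs $(i,z)$ with $|z|=r$ and $f(y_i+z)=e_i$.
To each such pair attach the function
\[
P_{i,z}(u)=f_i(u)\cdot\mathbf 1\big[u-y_i\text{ agrees with $z$ on }\supp(z)\big].
\]
It lies in~$V_{r+d}$, since each monomial of~$f_i$ involves at most $d$ coordinates.
Evaluate it at $u=y_{i'}+z'$, where $(i',z')\in G_r$.
The first factor is $1$ if $i'=i$ and $0$ otherwise.
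When $i'=i$, the second factor is $1$ if $z'=z$ and $0$ otherwise, because $|z'|=|z|$.
The functions $P_{i,z}$ are therefore linearly independent, and $|G_r|\leq\dim V_{r+d}$.
By \eqref{eq:noise} and~\eqref{eq:dim}, the sum in the lemma equals
\[
\Pr[Z=0]\sum_{r\geq0}\theta^r|G_r|
\leq\Pr[Z=0]\sum_{v\in\F_q^n}\ \sum_{r\geq|v|-d}\theta^r
=\sum_{v\in\F_q^n}\frac{\Pr[Z=v]}{(1-\theta)\,\theta^d},
\]
and the probabilities on the right add up to~$1$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:poly}}

For $a\in\F_q^k$, Lemma~\ref{lem:unit} with $f=\phi-a$ and $y_i=E(a+e_i)$ gives
\[
\sum_{i=1}^k\Pr\big[\phi\big(E(a+e_i)+Z\big)=a+e_i\big]\leq\frac1{(1-\theta)\,\theta^d}.
\]
When $a$ is uniformly distributed, so is each $a+e_i$.
The left-hand side thus has average $k\cdot\suc(E,\phi)$, which proves the theorem.
\qed

\begin{remark}
The lemma also controls individual messages.
Any linearly independent messages can be sent to distinct unit vectors by a linear map, and composing $\phi$ with this map does not raise its degree.
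Hence the messages that $\phi$ decodes with probability at least~$\eps$ span a space of dimension at most $1/(\eps(1-\theta)\theta^d)$, however large $k$ and~$n$ are.
\end{remark}

\subsection{The proof of Corollary~\ref{cor:exp}}

Fix $0\leq t\leq k$ and $a\in\F_q^k$.
Let $f$ be the map with one coordinate $f_S=\prod_{i\in S}(\phi_i-a_i)$ for each $t$-element set $S\subseteq[k]$; its degree is at most~$dt$.
Write $1_S\in\F_q^k$ for the indicator vector of~$S$, and note that $\phi(u)=a+1_S$ implies $f(u)=e_S$.
Applying Lemma~\ref{lem:unit} with $y_S=E(a+1_S)$ and averaging over~$a$, we get
\[
\binom kt\theta^{dt}\,\suc(E,\phi)\leq\frac1{1-\theta}.
\]
Summing over~$t$ gives $(1+\theta^d)^k\suc(E,\phi)\leq(k+1)/(1-\theta)$.

Now apply this bound to $L$ copies of $E$ and~$\phi$ run side by side.
The message length is $Lk$, the degree is still at most~$d$ and the success probability is $\suc(E,\phi)^L$.
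Taking $L$-th roots and letting $L\to\infty$ finishes the proof.
\qed

\section{Lowering the degree of a decoder}\label{sec:reduction}

This section proves Theorem~\ref{thm:reduction} and does not use the previous one.
For $I\subseteq[n]$, let $\F_q^I\subseteq\F_q^n$ be the subspace of vectors supported on~$I$.
We write $I\sim[n]_\sigma$ if $I$ contains each element of~$[n]$ independently with probability~$\sigma$.

\subsection{An inequality for random sets}

\begin{lemma}[Product inequality]\label{lem:product}
Let $\alpha$ be a positive function on the subsets of~$[n]$ such that $\alpha(I)/q\leq\alpha(I\cup\{j\})\leq\alpha(I)$ for all $I$ and~$j$.
If $0\leq\sigma\leq1$ and $0\leq\tau\leq\sigma/q$, then
\[
\Exp_{I\sim[n]_\sigma}\big[\alpha(I)\big]\cdot\Exp_{J\sim[n]_\tau}\big[1/\alpha(J)\big]\leq1.
\]
\end{lemma}

\begin{proof}
We use induction on~$n$, the case $n=0$ being trivial.
Let $a$ and~$b$ be the means of $\alpha(I)$ and $\alpha(I\cup\{n\})$ over $I\sim[n-1]_\sigma$, so that $a/q\leq b\leq a$.
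By the induction hypothesis for these two functions, the product is at most
\[
\big((1-\sigma)a+\sigma b\big)\Big(\frac{1-\tau}a+\frac\tau b\Big)
=\Big(1-\frac\sigma a(a-b)\Big)\Big(1+\frac\tau b(a-b)\Big).
\]
This is at most~$1$ because $\tau/b\leq\sigma/a$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:reduction}}

Let $\eps=\suc(E,\phi)$, which we may assume is positive.
Choose a message~$w$ with $\Pr[\phi(E(w)+Z)=w]\geq\eps$.

\subsubsection*{Cosets on which $w$ is popular}
Let $\alpha(I)>0$ be the largest density of $\phi^{-1}(w)$ in a coset of~$\F_q^I$.
For $j\notin I$, a coset of $\F_q^{I\cup\{j\}}$ is a disjoint union of $q$ cosets of~$\F_q^I$, so $\alpha$ satisfies the hypothesis of Lemma~\ref{lem:product}.
The noise~$Z$ is a uniform element of~$\F_q^I$ for a random set $I\sim[n]_{1-\rho}$, and hence $\Exp_{I\sim[n]_{1-\rho}}[\alpha(I)]\geq\eps$.

Give each coordinate an independent uniformly random color from~$[M]$.
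For $T\subseteq[M]$, let $I_T$ be the set of coordinates whose color lies in~$T$; thus $I_T\sim[n]_{|T|/M}$.
If $|T|\leq d$ then $|T|/M\leq(1-\rho)/q$, and the lemma gives $\Exp[1/\alpha(I_T)]\leq1/\eps$.
We may therefore fix a coloring for which the average of $1/\alpha(I_T)$ over these $N$ sets~$T$ is at most~$1/\eps$.
By the AM--GM inequality,
\begin{equation}\label{eq:popular}
\prod_{|T|\leq d}\alpha(I_T)\geq\eps^N.
\end{equation}

\subsubsection*{Splitting the decoder}
For $u\in\F_q^n$, let $u_T$ agree with~$u$ on~$I_T$ and vanish elsewhere.
If $|T|>d$, then taking derivatives in all the directions $u_{\{c\}}$, $c\in T$, annihilates~$\phi$.
Evaluated at the origin, this says that $\sum_{S\subseteq T}(-1)^{|T\setminus S|}\phi(u_S)=0$, which expresses $\phi(u_T)$ in terms of proper subsets of~$T$.
Starting from $T=[M]$ and substituting repeatedly, we find integers~$c_T$, independent of~$u$, such that
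\begin{equation}\label{eq:split}
\phi(u)=\sum_{|T|\leq d}c_T\,\phi(u_T).
\end{equation}

\subsubsection*{The new decoder}
For each $T$ with $|T|\leq d$, let $C_T$ be a coset of $\F_q^{I_T}$ attaining $\alpha(I_T)$, and pick $h_T\in C_T$ uniformly and independently.
The random map
\[
\psi(u)=\sum_{|T|\leq d}c_T\big(w-\Delta_{h_T}\phi(u_T)\big)
\]
has degree at most $d-1$.
For any fixed~$u$, the points $u_T+h_T$ are independent and uniform in the cosets~$C_T$.
By~\eqref{eq:popular}, with probability at least~$\eps^N$ the map $\phi$ sends all of them to~$w$.
In that case $w-\Delta_{h_T}\phi(u_T)=\phi(u_T)$ for every~$T$, and $\psi(u)=\phi(u)$ by~\eqref{eq:split}.

Taking $u=E(x)+Z$, with $(x,Z)$ independent of the~$h_T$, shows that $\suc(E,\psi)$ has expectation at least~$\eps^{N+1}$.
Some choice of the $h_T$ does at least this well.
\qed

\end{document}
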